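\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Attainment on Laakso-type spaces]{A short proof of the attainment criterion for symmetric Laakso-type fractal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30L10, 28A78, 28A80}
\keywords{Conformal dimension, attainment problem, Laakso spaces, iterated graph systems, discrete modulus}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AR}{\mathrm{AR}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

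\begin{document}

\begin{abstract}
Anttila, Eriksson-Bique and Rainio proved that a symmetric Laakso-type fractal space attains its Ahlfors regular conformal dimension exactly when its generator has no removable edge. We give a short, self-contained proof of this theorem. It also recovers their formula for the dimension and their attaining metrics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The \emph{Ahlfors regular conformal dimension} measures how far the dimension of a metric space can be lowered by passing to a quasisymmetrically equivalent Ahlfors regular metric. It was defined by Bourdon and Pajot \cite{BP}, following Pansu \cite{Pansu}. The \emph{attainment problem} asks whether some metric realizes the lowest value. It plays a central part in the approach of Bonk and Kleiner to Cannon's conjecture \cite{BK}, and it has been settled for few spaces; see \cite{AE26} for a recent account.

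Anttila and Eriksson-Bique \cite{AE} introduced Laakso-type fractal spaces and found among them counterexamples to a conjecture of Kleiner \cite[Conjecture 7.5]{Kleiner}. With Rainio \cite{AER}, they then decided the attainment problem for all symmetric spaces of this type. The purpose of this paper is to give an elementary proof of that result in its full generality.

\subsection{Main Theorem}
A Laakso-type space is built from a finite graph $G=(V,E)$, the \emph{generator}, with two marked sets of vertices $I_-$ and $I_+$. One repeatedly replaces every edge by a copy of $G$ and joins neighboring copies along the marked sets. The limit is a compact space $X$ with an intrinsic metric $d_{L_*}$. Each word $w$ in the alphabet $E$ determines a \emph{cell} $X_w\subset X$. The space is \emph{symmetric} if an automorphism of $G$ exchanges the marked sets in a way compatible with the gluing. Precise definitions are in Sections \ref{sec:construction} and \ref{sec:metrics}.

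\begin{theorem}[\cite{AER}]\label{thm:main}
Let $(X,d_{L_*})$ be a symmetric Laakso-type fractal space. Its Ahlfors regular conformal dimension is attained if and only if the generator has no removable edge.
\end{theorem}

We next explain the condition in the theorem and describe the proof.

\subsection{Admissible densities and potentials}
Let $\Theta^{(1)}$ be the family of paths in $G$ from $I_-$ to $I_+$. A density $\rho\colon E\to[0,\infty)$ is \emph{admissible} if it gives each of these paths length at least one. The least value of $\sum_e\rho(e)^p$ over admissible densities is the modulus $\Mod_p(\Theta^{(1)},G)$. A density is \emph{symmetric} if it is invariant under the given automorphism. We also reprove the following two results.

\begin{theorem}[\cite{AER}]\label{thm:metrics}
Each symmetric admissible density $\rho\colon E\to(0,1)$ defines a $Q$-Ahlfors regular metric $d_\rho$ on $X$, where $Q\geq1$ solves $\sum_{e\in E}\rho(e)^Q=1$. These metrics, which include $d_{L_*}$, are all quasisymmetrically equivalent.
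\end{theorem}

\begin{theorem}[\cite{AER}]\label{thm:value}
The equation $\Mod_{p}(\Theta^{(1)},G)=1$ has exactly one solution $p=Q_*\geq1$, and $\dim_{\AR}(X,d_{L_*})=Q_*$.
\end{theorem}

If $Q_*>1$, there is a unique optimal density $\rho^*$ for the exponent $Q_*$, and an edge is \emph{removable} when $\rho^*$ vanishes on it. If $Q_*=1$, having no removable edge means that $G$ is a path; see Definition \ref{def:removable}.

We work with \emph{potentials} on $G$, that is, functions $V\to[0,1]$ equal to $0$ on $I_-$ and to $1$ on $I_+$. The proof has three steps.

\emph{Interpolation.} A potential extends functions from each approximating graph to the next. This gives test functions that determine $d_\rho$ up to a constant factor (Proposition \ref{prop:distance}). Theorem \ref{thm:metrics} is read off from the resulting formula.

\emph{Averaging.} Suppose that $Q_*>1$, and let $F=\{\rho^*>0\}$. The Euler--Lagrange equation of the optimal potential lets us average functions from each graph down to the preceding one. An induction then shows that, for every metric $\delta$ quasisymmetrically equivalent to $d_{L_*}$, the sums
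\[
S_n=\sum_{w\in F^n}\diam(X_w,\delta)^{Q_*}
\]
are bounded away from zero.

\emph{Packing.} If $e\notin F$, the cells $X_{we}$ with $w\in\bigcup_nF^n$ contain pairwise disjoint balls of radii comparable to $\diam(X_w,\delta)$. If $\delta$ were $Q_*$-Ahlfors regular, this would give $\sum_nS_n<\infty$, which is impossible. The case $Q_*=1$ differs only in the choice of $F$.

\subsection{Relation to earlier work}
The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{AER}. There the metrics are studied through a path lifting result, estimates for metrics on the approximating graphs, and a quasisymmetry criterion for quasi-visual approximations. For non-attainment, optimal flows are built on all the graphs, and the duality of \cite{NY} is applied to them. The authors then compute the conformal dimension of a porous subset $\widehat X\subset X$. They conclude using Assouad dimension, the existence of Ahlfors regular metrics on uniformly perfect sets \cite[Chapter 14]{He}, and a porosity criterion from \cite{AE}. None of these steps is needed here. We use no result of \cite{AER} or \cite{AE}, and the only fact about Ahlfors regular spaces that we quote is the value of their Hausdorff dimension.

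Several of the ideas have earlier sources. The metrics $d_\rho$ are those of \cite{AER}, and similar weighted constructions occur in \cite{KL,Carrasco,Kigami}. Using diameters as an admissible density goes back to \cite{Pansu,Tyson} and is also done in \cite{AER}. Extension by a potential and averaging over the gluing set are tools in the construction of energies on these spaces by Anttila, Eriksson-Bique and Shimizu \cite{AES}, who credit the averaging to Cheeger and Kleiner \cite{CK}. In particular, the inductive step in Proposition \ref{prop:modulus} is a form of their strong monotonicity principle. Counting disjoint holes is the classical way to bound the size of a porous set, and porosity is the obstruction identified in \cite{AE}.

The simplification comes from two choices. We bound distances from below by interpolated test functions instead of by lifting paths. We also count holes over all levels at once, at the exponent $Q_*$ itself, so that the geometry of $\widehat X$ never enters. The further results of \cite{AER} on Loewner properties and Sobolev spaces are not treated here.

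\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes terminology, and Section \ref{sec:construction} describes the spaces. Theorem \ref{thm:metrics} is proved in Section \ref{sec:metrics}. Theorems \ref{thm:value} and \ref{thm:main} are proved in Section \ref{sec:moduli}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conformal dimension}
Balls are open. A compact metric space $(X,d)$ is \emph{$Q$-Ahlfors regular} if it carries a Radon measure $\mu$ such that, for some $C\geq1$,
\[
C^{-1}r^Q\leq\mu(B(x,r))\leq Cr^Q\qquad\text{for all }x\in X,\ 0<r\leq2\diam(X,d).
\]
Its Hausdorff dimension is then $Q$ \cite[Chapter 8]{He}. Two metrics $d$ and $\delta$ on $X$ are \emph{quasisymmetrically equivalent} if there is a homeomorphism $\psi$ of $[0,\infty)$ with
\[
\frac{\delta(x,y)}{\delta(x,z)}\leq\psi\left(\frac{d(x,y)}{d(x,z)}\right)\qquad\text{whenever }x\neq z.
\]
Such metrics induce the same topology, and $\psi(1)\geq1$. For $x\in A\subset X$ and $y\neq x$, the definition and the triangle inequality give
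\begin{equation}\label{eq:qs}
\diam(A,d)\leq t\,d(x,y)\quad\Longrightarrow\quad\diam(A,\delta)\leq2\psi(t)\,\delta(x,y).
\end{equation}

The number $\dim_{\AR}(X,d)$ is the infimum of those $q$ for which some $q$-Ahlfors regular metric is quasisymmetrically equivalent to $d$. It is \emph{attained} if the infimum is a minimum.

\subsection{Graphs and modulus}
Graphs are finite and may have multiple edges. Every edge $e$ has two distinct endpoints, labeled $e^-$ and $e^+$. Paths and automorphisms need not respect these labels. Two edges \emph{meet} if they have a common endpoint; in particular, an edge meets itself. For a real function $g$ on the vertices we put $\nabla g(e)=g(e^+)-g(e^-)$.

Consider a connected graph and two disjoint non-empty sets of vertices $A$ and $B$. Let $\Theta$ be the family of paths from $A$ to $B$. A \emph{density} is a non-negative function $\rho$ on the edges. It is \emph{$\Theta$-admissible} if its sum along every path of $\Theta$ is at least $1$. For $p\geq1$, the \emph{$p$-modulus} of $\Theta$ is the infimum of $\sum_e\rho(e)^p$ over such densities, and a minimizer is called \emph{optimal}. A \emph{potential} is a $[0,1]$-valued function on the vertices that equals $0$ on $A$ and $1$ on $B$. The following facts are classical.

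\begin{lemma}\label{lem:potential}
A density $\rho$ is $\Theta$-admissible if and only if $|\nabla u|\leq\rho$ for some potential $u$. Hence the $p$-modulus is the minimum of $\sum_e|\nabla u(e)|^p$ over all potentials.

If $p>1$, the minimizing potential $u$ is unique, and $|\nabla u|$ is the only optimal density. Moreover, the linear functional
\[
\Lambda_u(g):=\sum_e|\nabla u(e)|^{p-1}\sgn(\nabla u(e))\,\nabla g(e)
\]
vanishes on every $g$ that is zero on $A\cup B$.
\end{lemma}

\begin{proof}
If $|\nabla u|\leq\rho$, the triangle inequality shows that $\rho$ is admissible. Conversely, given an admissible $\rho$, let $u(v)$ be the smaller of $1$ and the least $\rho$-length of a path from $A$ to $v$. The minimum exists because the potentials form a compact set.

For $p>1$, strict convexity determines $\nabla u$, and connectedness then determines $u$. An optimal density dominates the gradient of a potential, so it equals $|\nabla u|$. Truncation to $[0,1]$ does not increase $|\nabla(u+tg)|$. Thus $t=0$ minimizes $\sum_e|\nabla(u+tg)(e)|^p$, and differentiation gives $\Lambda_u(g)=0$.
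\end{proof}

\section{Construction of Laakso-type fractal spaces}\label{sec:construction}

\subsection{Iterated graph systems}
For the rest of the paper we fix a connected graph $G=(V,E)$, a finite non-empty set $I$, and injections $\phi_\pm\colon I\to V$ with disjoint images $I_\pm$. We write $V^\circ=V\setminus(I_-\cup I_+)$ and assume the following.
\begin{enumerate}
\item[(G1)] Every vertex of $I_-\cup I_+$ has degree one.
\item[(G2)] Every edge has an endpoint in $V^\circ$.
\item[(G3)] There is an automorphism $\eta$ of $G$ with $\eta\circ\phi_\pm=\phi_\mp$.
\end{enumerate}
These data are exactly what \cite{AER} calls a simple iterated graph system that is doubling, non-degenerate and symmetric. Let $L_*$ be the least number of edges in a path from $I_-$ to $I_+$. By (G2), $L_*\geq2$.

The edges of the graph $G_n=(V_n,E_n)$ are the words of length $n$, so that $E_n=E^n$. The graph $G_0$ has one edge, the empty word $o$, with endpoints $o^\pm$. Given $G_n$, put
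\[
V_{n+1}=(V_n\times I)\sqcup(E_n\times V^\circ).
\]
For $w\in E_n$ and $z\in V$, define
\[
[w,z]=\begin{cases}(w^\pm,a)&\text{if }z=\phi_\pm(a),\\ (w,z)&\text{if }z\in V^\circ.\end{cases}
\]
The \emph{child} $we$ of $w$ has endpoints $(we)^\pm=[w,e^\pm]$. Thus $z\mapsto[w,z]$ embeds the copy of $G$ that replaces $w$, and $z\mapsto[o,z]$ identifies $G$ with $G_1$. We call $(v,a)$ a \emph{gluing vertex} and $(w,z)$ an \emph{inner vertex}. Let $I_\pm^{(0)}=\{o^\pm\}$ and $I_\pm^{(n+1)}=I_\pm^{(n)}\times I$. The family of paths in $G_n$ from $I_-^{(n)}$ to $I_+^{(n)}$ is denoted by $\Theta^{(n)}$.

The incidences can be read off from the definition.
\begin{itemize}
\item The edges at an inner vertex $(w,z)$ are the words $we$ with $e$ an edge at $z$. By (G2), every edge $we$ has an endpoint of this form.
\item By (G1), the edges at a gluing vertex $(v,a)$ consist of exactly one child $we$ of each edge $w$ at $v$. If $v=w^\pm$, then $e$ is the edge at $\phi_\pm(a)$.
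\end{itemize}
Two consequences follow by induction. The degrees in $G_n$ are at most the maximal degree $\Delta$ of $G$, so each edge meets at most $2\Delta$ edges. Also, the edges of $G_n$ with a given prefix form a connected subgraph.

\begin{lemma}\label{lem:adjacency}
The following statements hold.
\begin{enumerate}
\item If $we$ meets $w'e'$, then $w$ meets $w'$. If in addition $w\neq w'$, then $e'\in\{e,\eta(e)\}$.
\item Every word $w$ has an extension $w^*$ by two letters such that all edges meeting $w^*$ have the prefix $w$.
\item An edge of $G_2$ with an endpoint in $I_-^{(2)}$ does not meet an edge with an endpoint in $I_+^{(2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), if the common vertex is inner, then $w=w'$. If it is $(v,a)$, then $w$ and $w'$ are edges at $v$. Each of $e,e'$ is then the edge at $\phi_-(a)$ or the edge at $\phi_+(a)$, and $\eta$ exchanges these two edges.

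For the other claims, consider an edge at a gluing vertex $(v,a)$. Its other endpoint is inner, so every edge meeting it is a child of an edge at $v$. To obtain (2), take for $v$ an inner vertex $(w,z)$, and for $w^*$ any edge at $(v,a)$. To obtain (3), take $v\in I_-$ and recall that no edge of $G$ joins $I_-$ to $I_+$.
\end{proof}

\subsection{Limit space}
Let $\Sigma=E^{\N}$ with the product topology, and let $\omega|n$ be the prefix of length $n$ of $\omega\in\Sigma$. Put
\[
N(\omega,\alpha)=\sup\{n\geq0:\omega|n\text{ meets }\alpha|n\}.
\]
By Lemma \ref{lem:adjacency}(1), $\omega|n$ meets $\alpha|n$ exactly when $n\leq N(\omega,\alpha)$. Write $\omega\sim\alpha$ if $N(\omega,\alpha)=\infty$.

This relation is transitive. Indeed, suppose that $\omega\sim\alpha\sim\beta$ but $\omega|n$ does not meet $\beta|n$. Then $\alpha|n$ differs from both of these words, so an inner endpoint of $\alpha|(n+1)$ lies on neither $\omega|(n+1)$ nor $\beta|(n+1)$. Both edges therefore contain the other endpoint of $\alpha|(n+1)$, contrary to Lemma \ref{lem:adjacency}(1).

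\begin{definition}
The \emph{symmetric Laakso-type fractal space} generated by the above data is $X=\Sigma/{\sim}$. We denote the quotient map by $\chi$. The \emph{cell} $X_w$ is the image under $\chi$ of the set of sequences with prefix $w$.
\end{definition}

For $w,w'\in E_n$ we have
\begin{equation}\label{eq:cells}
X_w\cap X_{w'}\neq\varnothing\quad\Longleftrightarrow\quad w\text{ meets }w'.
\end{equation}
The forward implication is the definition of $\sim$. Conversely, edges sharing $v$ have children sharing $(v,a)$, and repeating this step produces equivalent sequences.

\section{Construction of metrics}\label{sec:metrics}

\subsection{Chain metrics}
In this section $\rho\colon E\to(0,1)$ is $\Theta^{(1)}$-admissible and \emph{symmetric}, meaning that $\rho\circ\eta=\rho$. Let $m=\min\rho$ and $M=\max\rho$. Extend $\rho$ to words by $\rho(e_1\cdots e_n)=\rho(e_1)\cdots\rho(e_n)$ and $\rho(o)=1$. By Lemma \ref{lem:adjacency}(1), two words that meet have letters of equal weight in every position, except possibly the first position where they differ. Hence
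\begin{equation}\label{eq:neighbors}
m\rho(w)\leq\rho(w')\leq m^{-1}\rho(w)\qquad\text{whenever }w\text{ meets }w'.
\end{equation}

A \emph{chain} from $x$ to $y$ is a sequence of non-empty words $w_1,\dots,w_k$, of any lengths, such that $x\in X_{w_1}$, $y\in X_{w_k}$ and $X_{w_i}\cap X_{w_{i+1}}\neq\varnothing$ for $i<k$. Define
\[
d_\rho(x,y)=\inf\Big\{\sum_{i=1}^k\rho(w_i):w_1,\dots,w_k\text{ is a chain from }x\text{ to }y\Big\}.
\]
This is a pseudometric with $\diam(X_w,d_\rho)\leq\rho(w)\leq M^{|w|}$ for $w\neq o$. Since $G$ is connected, \eqref{eq:cells} gives $\diam(X,d_\rho)\leq|E|$. The \emph{intrinsic metric} $d_{L_*}$ is the one obtained from the constant density $1/L_*$.

\begin{remark}
We check that this agrees with the definition in \cite{AER}. There the distance from $\chi(\omega)$ to $\chi(\alpha)$ is $\lim_n\ell_n$, where $\ell_n$ is the least total weight of a set $\Omega$ of words of lengths between $1$ and $n$ with the following property. Some path in $G_n$, possibly constant, joins an endpoint of $\omega|n$ to an endpoint of $\alpha|n$, and each of its edges has a prefix in $\Omega$.

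Given such a path, replace its edges by these prefixes, add $\omega|n$ and $\alpha|n$ at the ends, and erase loops. By \eqref{eq:cells} the result is a chain, so $d_\rho(\chi(\omega),\chi(\alpha))\leq\ell_n+2M^n$.

Conversely, take a chain $w_1,\dots,w_k$ and $n\geq\max_i|w_i|$. The edges of $G_n$ with prefix $w_i$ form a connected subgraph, and their cells have union $X_{w_i}$. By \eqref{eq:cells}, consecutive subgraphs share a vertex, the first contains an endpoint of $\omega|n$, and the last contains an endpoint of $\alpha|n$. Thus $\ell_n\leq\sum_i\rho(w_i)$. It follows that $\ell_n\to d_\rho(\chi(\omega),\chi(\alpha))$.
\end{remark}

\subsection{The distance formula}
The next estimate contains everything that we need to know about $d_\rho$. We use the convention $\rho(\omega|\infty)=0$.

\begin{proposition}\label{prop:distance}
There is $K\geq1$ such that, for all $\omega,\alpha\in\Sigma$ and $N=N(\omega,\alpha)$,
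\[
K^{-1}\rho(\omega|N)\leq d_\rho(\chi(\omega),\chi(\alpha))\leq K\rho(\omega|N).
\]
\end{proposition}

\begin{proof}
We may assume that $N<\infty$. For $N=0$ the upper bound follows from $\diam(X,d_\rho)\leq|E|$. For $N\geq1$, use the chain $\omega|N,\alpha|N$ and \eqref{eq:neighbors}.

For the lower bound, put $n=N+1$. By Lemma \ref{lem:potential} there is a potential $u$ on $G$ with $|\nabla u|\leq\rho$. Let $g_n\colon V_n\to\{0,1\}$ be the indicator function of the two endpoints of $\omega|n$. For $k\geq n$, define $g_{k+1}\colon V_{k+1}\to[0,1]$ by
\[
g_{k+1}([w,z])=(1-u(z))\,g_k(w^-)+u(z)\,g_k(w^+).
\]
At a gluing vertex $(v,a)$ the formula gives $g_k(v)$ for every choice of $w$, so it is consistent. For $|w|=k\geq n$, let $J_w$ be the closed interval with endpoints $g_k(w^\pm)$. Then
\[
J_{we}\subset J_w\qquad\text{and}\qquad|J_{we}|=|\nabla u(e)|\,|J_w|\leq\rho(e)\,|J_w|.
\]
So for every $\beta\in\Sigma$ the intervals $J_{\beta|k}$ shrink to a point. Equivalent sequences give the same point, because their intervals intersect at every level. We obtain a function $f\colon X\to[0,1]$ with $f(X_w)\subset J_w$ for $|w|\geq n$. Since $\alpha|n$ does not meet $\omega|n$, we have $f(\chi(\omega))=1$ and $f(\chi(\alpha))=0$.

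We claim that every word $w$ satisfies
\begin{equation}\label{eq:oscillation}
\diam f(X_w)\leq\frac{\rho(w)}{m\rho(\omega|n)}.
\end{equation}
We may assume that $f(\chi(\beta))\neq0$ for some $\beta$ with prefix $w$. Then $\beta|n$ meets $\omega|n$, and so $\rho(\beta|n)\geq m\rho(\omega|n)$. If $|w|\geq n$, then $\diam f(X_w)\leq|J_w|\leq\rho(w)/\rho(\beta|n)$. If $|w|<n$, then $\diam f(X_w)\leq1\leq\rho(w)/\rho(\beta|n)$. This proves the claim.

Summing \eqref{eq:oscillation} along an arbitrary chain from $\chi(\omega)$ to $\chi(\alpha)$ gives
\[
d_\rho(\chi(\omega),\chi(\alpha))\geq m\rho(\omega|n)\geq m^2\rho(\omega|N).\qedhere
\]
\end{proof}

In particular, $d_\rho$ is a metric. The map $\chi$ is continuous because the diameters of the cells tend to zero. Hence $X$ and all its cells are compact.

\subsection{Ahlfors regularity and quasisymmetry}

\begin{proof}[Proof of Theorem \ref{thm:metrics}]
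Admissibility gives $\sum_e\rho(e)\geq1$. As $0<\rho<1$, exactly one $Q\geq1$ satisfies $\sum_e\rho(e)^Q=1$. Let $P$ be the product probability measure on $\Sigma$ with weights $\rho(e)^Q$, and let $\mu=\chi_*P$.

Fix $\omega\in\Sigma$. Given $r>0$, let $n\geq0$ be the least integer with $\rho(\omega|n)<r$, and put
\[
U(r)=\{\alpha:\rho(\omega|N(\omega,\alpha))<r\}=\{\alpha:\alpha|n\text{ meets }\omega|n\}.
\]
At most $2\Delta$ edges meet $\omega|n$, one of which is $\omega|n$ itself. Hence \eqref{eq:neighbors} gives
\[
\rho(\omega|n)^Q\leq P(U(r))\leq2\Delta m^{-Q}\rho(\omega|n)^Q.
\]
Moreover, $m\min\{r,1\}\leq\rho(\omega|n)\leq\min\{r,1\}$. By Proposition \ref{prop:distance},
\[
U(r/K)\subset\chi^{-1}\big(B(\chi(\omega),r)\big)\subset U(Kr).
\]
Thus $\mu(B(\chi(\omega),r))$ is comparable to $\min\{r,1\}^Q$, uniformly in $\omega$ and $r$. Since $X$ is bounded, it is $Q$-Ahlfors regular.

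Let $\nu$ be a second density as in the theorem, and let $K$ serve for both densities in Proposition \ref{prop:distance}. Choose $s\in(0,1]$ with $\rho^{1/s}\leq\nu\leq\rho^s$ on $E$, and put $h(t)=\max\{t^s,t^{1/s}\}$. Comparing the letters between positions $i$ and $j$, we get
\[
\frac{\nu(\omega|i)}{\nu(\omega|j)}\leq h\left(\frac{\rho(\omega|i)}{\rho(\omega|j)}\right)\qquad\text{for all }i,j\geq0.
\]
For $x=\chi(\omega)$ and points $y=\chi(\alpha)$, $z=\chi(\beta)$ different from $x$, take $i=N(\omega,\alpha)$ and $j=N(\omega,\beta)$. Proposition \ref{prop:distance} yields
\[
\frac{d_\nu(x,y)}{d_\nu(x,z)}\leq K^2h\left(K^2\frac{d_\rho(x,y)}{d_\rho(x,z)}\right),
\]
which is the required quasisymmetry.
\end{proof}

\section{Moduli and conformal dimension}\label{sec:moduli}

\subsection{Critical exponent}
We abbreviate $\Mod_p=\Mod_p(\Theta^{(1)},G)$. For $p>1$, let $u_p$ be the minimizing potential on $G$, and let $\rho_p=|\nabla u_p|$ be the optimal density.

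\begin{lemma}\label{lem:critical}
For $p>1$ we have $u_p\circ\eta=1-u_p$, and $\rho_p$ is symmetric with $\rho_p<1$. The function $p\mapsto\Mod_p$ is strictly decreasing on $[1,\infty)$ and takes the value $1$ at a unique point $Q_*$.
\end{lemma}

\begin{proof}
The potential $1-u_p\circ\eta$ is also a minimizer, so it equals $u_p$. The symmetry of $\rho_p$ follows. Suppose that $\rho_p(e)=1$, and let $z\in V^\circ$ be an endpoint of $e$. Then $u_p(z)\in\{0,1\}$ is an extreme value of $u_p$. All non-zero terms of $\Lambda_{u_p}(\mathbf 1_z)$ therefore have the same sign, and the term of $e$ is non-zero. This contradicts Lemma \ref{lem:potential}.

The function $\Mod_p=\min_u\sum_e|\nabla u(e)|^p$ is continuous, being the minimum of a jointly continuous function over a compact set. It is non-increasing because $|\nabla u|\leq1$. It is strictly decreasing because $\Mod_{p'}\leq\sum_e\rho_p(e)^{p'}<\Mod_p$ for $p'>p>1$. Finally, $\Mod_1\geq1$, while $\Mod_p\leq2^{-p}|E|$ because $L_*\geq2$.
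\end{proof}

\begin{definition}[\cite{AER}]\label{def:removable}
If $Q_*>1$, put $\rho^*=\rho_{Q_*}$. The \emph{removable edges} are those on which $\rho^*$ vanishes. If $Q_*=1$, they are the edges outside a fixed shortest path from $I_-$ to $I_+$.
\end{definition}

By (G1), when $Q_*=1$ there is no removable edge precisely if $G$ is a path. We now choose a set $F\subset E$. If $Q_*>1$, let $F=\{e:\rho^*(e)>0\}$. If $Q_*=1$, fix $a_0\in I$ and let $F$ consist of the edges of a simple path from $\phi_-(a_0)$ to $\phi_+(a_0)$. In both cases, $F=E$ if and only if there is no removable edge.

\subsection{Averaging}

\begin{lemma}\label{lem:average}
There are real numbers $(\lambda_a)_{a\in I}$ with sum $1$ such that every $g\colon V\to\R$ satisfies
\[
\Big|\sum_{a\in I}\lambda_a\big(g(\phi_+(a))-g(\phi_-(a))\big)\Big|^{Q_*}\leq\sum_{e\in F}|\nabla g(e)|^{Q_*}.
\]
\end{lemma}

\begin{proof}
If $Q_*=1$, take $\lambda=\mathbf 1_{a_0}$ and use the triangle inequality along $F$.

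Let $p=Q_*>1$ and $u=u_p$. By Lemma \ref{lem:potential}, $\Lambda_u(g)$ is a linear combination of the values of $g$ on $I_-\cup I_+$. The summands defining $\Lambda_u$ do not depend on how the endpoints are labeled, so Lemma \ref{lem:critical} gives
\[
\Lambda_u(g)=\Lambda_{u\circ\eta}(g\circ\eta)=-\Lambda_u(g\circ\eta).
\]
Since $\mathbf 1_{\phi_+(a)}\circ\eta=\mathbf 1_{\phi_-(a)}$, the coefficients of $g(\phi_+(a))$ and $g(\phi_-(a))$ are opposite. That is,
\[
\Lambda_u(g)=\sum_{a\in I}\lambda_a\big(g(\phi_+(a))-g(\phi_-(a))\big)
\]
for some numbers $\lambda_a$. Taking $g=u$ shows that $\sum_a\lambda_a=\Mod_p=1$. As $\sum_e\rho^*(e)^p=1$, H\"older's inequality gives
\[
|\Lambda_u(g)|\leq\sum_{e\in F}\rho^*(e)^{p-1}|\nabla g(e)|\leq\Big(\sum_{e\in F}|\nabla g(e)|^p\Big)^{1/p}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:modulus}
Every $\Theta^{(n)}$-admissible density $\sigma$ on $G_n$ satisfies
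\[
\sum_{w\in F^n}\sigma(w)^{Q_*}\geq1.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:potential}, it suffices to treat $\sigma=|\nabla g|$, where $g\colon V_n\to\R$ equals $0$ on $I_-^{(n)}$ and $1$ on $I_+^{(n)}$. We use induction, the case $n=0$ being trivial.

Given such a function $g$ on $V_{n+1}$, put $\bar g(v)=\sum_a\lambda_a\,g(v,a)$ for $v\in V_n$. This function equals $0$ on $I_-^{(n)}$ and $1$ on $I_+^{(n)}$. For $w\in E_n$, Lemma \ref{lem:average} applied to $z\mapsto g([w,z])$ says that
\[
|\nabla\bar g(w)|^{Q_*}\leq\sum_{e\in F}|\nabla g(we)|^{Q_*}.
\]
Sum over $w\in F^n$ and apply the induction hypothesis to $\bar g$.
\end{proof}

\subsection{Packing}

\begin{lemma}\label{lem:packing}
Let $\delta$ be a $q$-Ahlfors regular metric that is quasisymmetrically equivalent to $d_{L_*}$, and put $D(w)=\diam(X_w,\delta)$. There is $C<\infty$ with the following property. If $e\in E$, and $W$ is a set of non-empty words such that no element of $\{we:w\in W\}$ is a prefix of another, then
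\[
\sum_{w\in W}D(w)^q\leq C.
\]
\end{lemma}

\begin{proof}
For $w\in W$, choose $\omega_w\in\Sigma$ with the prefix $(we)^*$ from Lemma \ref{lem:adjacency}(2), which has length $|w|+3$. Put $x_w=\chi(\omega_w)\in X_w$.

If $w'\in W\setminus\{w\}$, then $\omega_{w'}$ does not begin with $we$. Hence $N(\omega_w,\omega_{w'})\leq|w|+2$, and Proposition \ref{prop:distance} gives
\[
\diam(X_w,d_{L_*})\leq L_*^{-|w|}\leq KL_*^2\,d_{L_*}(x_w,x_{w'}).
\]
By \eqref{eq:qs}, $D(w)\leq c\,\delta(x_w,x_{w'})$ with $c=2\psi(KL_*^2)\geq2$. The same bound holds for $D(w')$. So the $\delta$-balls with centers $x_w$ and radii $D(w)/(2c)$ are pairwise disjoint. By Ahlfors regularity, each has measure at least a fixed multiple of $D(w)^q$, and $X$ has finite measure.
\end{proof}

\subsection{Characterization of attainment}

\begin{proof}[Proof of Theorems \ref{thm:value} and \ref{thm:main}]
Lemma \ref{lem:critical} gives the existence and uniqueness of $Q_*$.

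\emph{Upper bound.} If $p>Q_*$, then $\sum_e\rho_p(e)^p<1$. Thus $\sum_e(\rho_p(e)+\varepsilon)^p<1$ for some $\varepsilon>0$. The density $\rho_p+\varepsilon$ is symmetric and admissible, with values in $(0,1)$. By Theorem \ref{thm:metrics} it defines a metric that is quasisymmetrically equivalent to $d_{L_*}$ and Ahlfors regular with exponent less than $p$. Hence $\dim_{\AR}(X,d_{L_*})\leq Q_*$.

\emph{Lower bound.} Let $\delta$, $q$ and $D$ be as in Lemma \ref{lem:packing}. Let $Y_\pm$ be the union of the cells of those edges of $G_2$ that have an endpoint in $I_\pm^{(2)}$. These two compact sets are disjoint by Lemma \ref{lem:adjacency}(3) and \eqref{eq:cells}, so $\kappa:=\dist(Y_-,Y_+,\delta)>0$.

Let $n\geq2$. Along a path of $\Theta^{(n)}$, consecutive cells intersect, the first cell lies in $Y_-$, and the last lies in $Y_+$. Hence $D/\kappa$ is $\Theta^{(n)}$-admissible, and Proposition \ref{prop:modulus} gives
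\begin{equation}\label{eq:Sn}
S_n:=\sum_{w\in F^n}D(w)^{Q_*}\geq\kappa^{Q_*}\qquad\text{for all }n\geq2.
\end{equation}
If $q<Q_*$, then Lemma \ref{lem:packing}, with $W=F^n$ and any $e$, gives
\[
S_n\leq C\max_{w\in E_n}D(w)^{Q_*-q}.
\]
The right side tends to zero, because the identity map $(X,d_{L_*})\to(X,\delta)$ is uniformly continuous. This contradicts \eqref{eq:Sn}. So $q\geq Q_*$, and Theorem \ref{thm:value} follows.

\emph{Non-attainment.} Suppose that there is a removable edge, and choose $e\in E\setminus F$. Let $W=\bigcup_{n\geq2}F^n$. For $w\in W$, the letter $e$ occurs in $we$ only in the last position, so none of these words is a prefix of another. If $q=Q_*$, then Lemma \ref{lem:packing} gives $\sum_{n\geq2}S_n\leq C$, again contradicting \eqref{eq:Sn}. The conformal dimension is therefore not attained.

\emph{Attainment.} Suppose that there is no removable edge. If $Q_*>1$, take $\rho=\rho^*$. If $Q_*=1$, then $G$ is a path with $L_*$ edges, and we take $\rho\equiv1/L_*$. In both cases $\rho$ is symmetric and admissible, has values in $(0,1)$, and satisfies $\sum_e\rho(e)^{Q_*}=1$. By Theorem \ref{thm:metrics}, the metric $d_\rho$ attains the conformal dimension.
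\end{proof}

\begin{remark}
The study of the subset $\widehat X$ in \cite[Section 5]{AER} uses a path in the support of $\rho^*$ from a vertex $\phi_-(a)$ to its mirror image $\phi_+(a)$. Such a path need not exist. For example, let $I=\{1,2\}$, take the two paths $\phi_-(1),z_1,\phi_+(2)$ and $\phi_-(2),z_2,\phi_+(1)$, and join $z_1$ to $z_2$ by a fifth edge. The symmetry exchanges $z_1$ and $z_2$. Here $Q_*=2$, and $\rho^*$ equals $1/2$ on the two paths and $0$ on the fifth edge. Our proof covers such generators without change, since Lemma \ref{lem:average} only pairs the two marked sets on average.
\end{remark}

\end{document}
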